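# A short proof of the SPDE limit for the SIR epidemic with infection-age dependent infectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pang and Pardoux proved that the fluctuations of the infection-age distribution in a non-Markovian SIR epidemic converge to the unique solution of a linear SPDE. We give a short, self-contained proof based on a single white noise on the space of individual infection histories. The proof gives convergence in the norm topology of $(H^1(\mathbb R_+))'$, jointly with the infection rate. It needs only second moments of the infectivity.

## 1. Introduction

**Known results.** Forien, Pang and Pardoux [3] proved the law of large numbers for the SIR epidemic in which each individual has a random infectivity function. Pang and Pardoux [2] proved a functional central limit theorem for the compartment sizes and the force of infection.

In [1, Theorem 2.2], the theorem reproved here, they treated the whole distribution of infection ages. Its fluctuations converge in $D(\mathbb R_+;(H^1)')$, with the weak topology on $(H^1)'$, to an explicit Gaussian process, which is the unique solution of a linear SPDE. Related theorems cover a Markovian model with waning immunity [4] and the infinite-server queue [5], but not this model.

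The only proof we know is that of [1]. It represents the ages as a birth and death process driven by two Poisson measures, with a quantile map selecting who recovers. Nine lemmas give the convergence of the separate terms, and their proofs are then adapted to the terms of the explicit formula. The proof also needs a measure-valued law of large numbers and the functional central limit theorem for the infection rate. The latter rests on [2] and assumes bounded, piecewise Hölder infectivity.

**What is new.** Our proof uses no result of [1] or [2]. It makes three simplifications.

1. An individual's whole history is revealed at infection. This leaves one noise. No recovery process, quantile map, prelimit SPDE or separate law of large numbers is needed.
2. The fluctuation of the infection rate enters the age distribution only through a time integral. So it need only converge in $L^1$, which follows from the i.i.d. central limit theorem in a Hilbert space. One tightness argument remains.
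3. The initial fluctuation and the two noises of the SPDE are orthogonal parts of one white noise. The explicit formula and the SPDE both come from the fundamental theorem of calculus along one individual's history.

The conclusion is also stronger. Convergence holds in norm and jointly with the infection rate, whose convergence is proved rather than assumed. The infectivity need not be bounded or piecewise Hölder, and the initial ages need not be bounded.

**Borrowed ideas.** Counting individuals through their life histories is standard for branching processes [6]. Marked Poisson measures and freezing the intensity are used in [2]. The last line of (7) below appears in [1, §6], where convergence by that route is asserted without proof. A white noise on the mark space appears in [7]. The grid argument in Lemma 3 is classical for empirical processes [8]. The uniqueness proof is the duality argument of [1].

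**Tools.** We use the compensation formula and the isometry for Poisson integrals, and three classical facts about a separable Hilbert space $K$.

* **Central limit theorem** [9, Ch. 10]. If $\xi_j\in K$ are i.i.d., centred and square integrable, then $N^{-1/2}\sum_{j\le N}\xi_j$ converges in law to the centred Gaussian vector with the same covariance.
* **Burkholder–Davis–Gundy inequality** [10]. A càdlàg $K$-valued local martingale $M$ started at $0$ satisfies $\mathbb E\|M_T\|^4\le C\,\mathbb E([M]_T^2)$, with $C$ universal.
* **Kolmogorov's criterion** [11, Chs. 3 and 16]. Let $Y^N$ be continuous $K$-valued processes on a compact interval, with convergent finite-dimensional laws. Suppose $\mathbb E\|Y^N_t-Y^N_s\|^4\le C|t-s|^\beta$ for some $\beta>1$. Then the limit has a continuous version, and $Y^N$ converges to it in law for the uniform norm.

## 2. The model and the theorem

### The epidemic

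A *history* is a triple $x=(\tau,\eta,\lambda)$. Here $\tau\in\mathbb R$ is the infection time, $\eta>0$ is the duration of infection, and $\lambda\ge0$ is a càdlàg infectivity function, equal to $0$ at negative ages. In [1], $\eta=\sup\{a:\lambda(a)>0\}$, but we need no relation between $\eta$ and $\lambda$. We write $\nu(g)=\int g\,d\nu$.

Let $P$ be the law of $(\eta,\lambda)$ for a newly infected individual. Under $P$, let $F$ be the distribution function of $\eta$, let $F^c=1-F$, and let $\bar\lambda(a)$ be the mean of $\lambda(a)$. For a function $u$ on $\mathbb R_+$, put
$$(u\otimes P)(dx)=\mathbf 1_{\tau>0}\,u(\tau)\,d\tau\,P(d\eta,d\lambda).$$
Let $P_0$ be the law of the history of an initially infected individual. It is carried by $\{\tau\le0<\tau+\eta\}$.

Let $\mathcal H=(H^1(\mathbb R_+))'$, with the dual norm. The identity $\varphi(a)^2=-2\int_a^\infty\varphi\varphi'$ and the Cauchy–Schwarz inequality give
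$$\|\delta_a\|\le1,\qquad \|\delta_a-\delta_b\|\le|a-b|^{1/2}.\tag{1}$$
For $t\ge0$, define three functions of a history:
$$A_t=\mathbf 1_{0<\tau\le t},\qquad \ell_t=\lambda(t-\tau),\qquad \Phi_t=\mathbf 1_{\tau\le t<\tau+\eta}\,\delta_{t-\tau}\in\mathcal H.$$

Fix $s_0,i_0>0$ with $s_0+i_0\le1$. Start with $\lfloor Ns_0\rfloor$ susceptibles and $n=\lfloor Ni_0\rfloor$ infected individuals, whose histories $x_1,\dots,x_n$ are i.i.d. with law $P_0$. Let $Q(dx,dv)$ be an independent Poisson measure with intensity $(1\otimes P)(dx)\,dv$, $v>0$. An atom $(x,v)$ produces a new infection with history $x$ if $v\le N\Upsilon^N(\tau-)$. Here $\pi^N=N^{-1}\sum\delta_x$, the sum running over all initial and new infections, and
$$S^N(t)=\frac{\lfloor Ns_0\rfloor}{N}-\pi^N(A_t),\quad \Lambda^N(t)=\pi^N(\ell_t),\quad \Upsilon^N=S^N\Lambda^N,\quad \mu^N_t=\pi^N(\Phi_t).\tag{2}$$
These are the susceptible fraction, the force of infection, the infection rate and the age distribution, all per capita. The process is constructed one infection at a time, and $\pi^N(1)\le1$. In [1] the marks $(\eta,\lambda)$ are assigned in order of infection. This gives the same law, because the acceptance of an atom does not depend on its mark.

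We use the following assumptions.

* **(A1)** The function $t\mapsto P(\lambda(t)^2)+P_0(\ell_t^2)$ is locally bounded.
* **(A2)** Under $P_0$, the recovery time $\tau+\eta$ has no atoms.
* **(A3)** $F$ has a density $f$. Under $P_0$, given the initial age $-\tau=a$, the duration $\eta$ has law $F$ conditioned on $\eta>a$.

Note that (A3) implies (A2). Under (A3), let $h=f/F^c$ be the hazard rate. Fractions with denominator $0$ are set to $0$.

### The limits

The deterministic limit $(S,\Lambda,\Upsilon,\mu)$ is defined by (2), with $s_0$ in place of $\lfloor Ns_0\rfloor/N$ and with
$$\pi=i_0P_0+\Upsilon\otimes P$$
in place of $\pi^N$. These are the Kermack–McKendrick equations:
$$S(t)=s_0e^{-\int_0^t\Lambda},\qquad \Lambda(t)=i_0P_0(\ell_t)+\int_0^t\bar\lambda(t-s)S(s)\Lambda(s)\,ds.$$
Since $0\le S\le1$, Picard iteration and Gronwall's lemma give a unique nonnegative, locally bounded solution. Hats denote fluctuations, for example $\hat\mu^N=\sqrt N(\mu^N-\mu)$.

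Let $W$ be Gaussian white noise on the space of histories, with intensity $\pi$. For $g\in L^2(\pi;K)$ put
$$g^\circ=g-\mathbf 1_{\tau\le0}\,P_0(g),\qquad Z(g)=W(g^\circ),$$
where $W$ acts coordinatewise in an orthonormal basis of $K$. The map $Z$ is linear, and $\mathbb E\|Z(g)\|^2\le\pi(\|g\|^2)$.

On an interval $[0,T]$, set $\Psi_t=S(t)\ell_t-\Lambda(t)A_t$ and
$$(Vu)(t)=\int_0^t\big[S(t)\bar\lambda(t-s)-\Lambda(t)\big]u(s)\,ds,\qquad (Ju)_t=\int_0^tF^c(a)\,\delta_a\,u(t-a)\,da.$$
By (A1), $\Psi=(\Psi_t)_{t\le T}$ belongs to $L^2(\pi;L^2[0,T])$. The Volterra operator $V$ has a bounded kernel, so $\|V^j\|\le(CT)^j/j!$ on $L^1[0,T]$, and $\mathrm{Id}-V$ is invertible there. By (1) and the continuity of translations in $L^1$, $J$ is a bounded operator from $L^1[0,T]$ to $C([0,T];\mathcal H)$. We can therefore define, consistently in $T$,
$$\hat\Upsilon=(\mathrm{Id}-V)^{-1}Z(\Psi),\qquad \hat\mu_t=Z(\Phi_t)+(J\hat\Upsilon)_t.\tag{3}$$

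**Theorem.**

**(a)** *Assume (A1) and (A2). Then $\hat\mu$ has a version in $C(\mathbb R_+;\mathcal H)$, and*
$$(\hat\mu^N,\hat\Upsilon^N)\Rightarrow(\hat\mu,\hat\Upsilon)\quad\text{in }D(\mathbb R_+;\mathcal H)\times L^1_{\rm loc}(\mathbb R_+).$$

**(b)** *Assume also (A3). There are independent centred Gaussian linear fields $\hat\mu_0$, $B$, $W_{\rm rec}$, jointly Gaussian with $\hat\Upsilon$, with*
$$\begin{gathered}\operatorname{Var}\hat\mu_0(u)=i_0\operatorname{Var}_{P_0}u(-\tau),\qquad \operatorname{Var}B(u)=\int_0^\infty u(s)^2\,\Upsilon(s)\,ds,\\ \operatorname{Var}W_{\rm rec}(\psi)=\iint\psi(s,a)^2h(a)\,\mu_s(da)\,ds,\end{gathered}\tag{4}$$
*such that for all $t\ge0$ and $\varphi\in H^1(\mathbb R_+)$, almost surely,*
$$\hat\mu_t(\varphi)=\hat\mu_0(\psi_t(0,\cdot))+\int_0^t\psi_t(s,0)\big[\hat\Upsilon(s)\,ds+B(ds)\big]+\int_0^t\!\!\int_0^\infty\psi_t(s,a)\,W_{\rm rec}(ds,da),\tag{5}$$
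*where $\psi_t(s,a)=\varphi(a+t-s)F^c(a+t-s)/F^c(a)$.*

**(c)** *Assume moreover that $F^c>0$ and $h\in H^1_{\rm loc}(\mathbb R_+)$. This holds if $F^c>0$ and $f,f'$ are locally bounded. Then $\hat\mu$ is the unique weakly continuous $\mathcal H$-valued process such that, for all $t\ge0$ and compactly supported $\varphi\in H^2(\mathbb R_+)$, almost surely,*
$$\begin{aligned}\hat\mu_t(\varphi)={}&\hat\mu_0(\varphi)+\int_0^t\hat\mu_s(\varphi'-h\varphi)\,ds+\varphi(0)\int_0^t\big[\hat\Upsilon(s)\,ds+B(ds)\big]\\&+\int_0^t\!\!\int_0^\infty\varphi(a)\,W_{\rm rec}(ds,da).\end{aligned}\tag{6}$$

### Comparison with the statement in [1]

*The limit.* By (4), $\hat\mu_0$ is the Brownian bridge field of [1], and $B(ds)=\sqrt{\Upsilon(s)}\,W_{\rm inf}(ds)$ for a standard white noise $W_{\rm inf}$, on an enlarged probability space if necessary. So (5) and (6) are the explicit formula and the SPDE of [1]. The first equation in (3) is the system that defines $\hat\Upsilon$ in [1, Theorem 2.3]:
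$$\hat\Upsilon=\Lambda\hat S+S\hat\Lambda,\quad \hat S(t)=-Z(A_t)-\int_0^t\hat\Upsilon,\quad \hat\Lambda(t)=Z(\ell_t)+\int_0^t\bar\lambda(t-s)\hat\Upsilon(s)\,ds.$$
There $Z(\ell_t)$ is split into four terms, according to the sign of $\tau$ and to $\lambda=\bar\lambda+(\lambda-\bar\lambda)$. Convergence for the norm topology implies convergence for the weak topology.

*The hypotheses.* Theorem 2.2 of [1] is stated "given" $\hat\Upsilon^N\Rightarrow\hat\Upsilon$ in $D$. The remark following it says that it is in fact proved under Assumption 2.2 there. That assumption makes $\lambda$ bounded, so it implies (A1). Section 5 also treats the conditional form. The hypothesis printed as $F(a)>0$ is used in [1] as $F^c(a)>0$. We need it only in (c), where otherwise $h\varphi$ need not lie in $H^1$.

*The initial individuals.* The formula for $\mu_t$ in [1] has the survival factor $F^c(a+t)/F^c(a)$ for initial individuals, which is exactly (A3). However, [1] also describes the initial ages by the recipe $(U\eta)\wedge\bar a$, with $\eta\sim F$ and $U$ uniform. This recipe does not satisfy (A3) in general. For exponential $F$, it makes the remaining duration strictly smaller than $\eta$, whereas (A3) gives it law $F$.

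We therefore state (A3) explicitly, and write the initial force of infection as $i_0P_0(\ell_t)$, which is correct for any initial law. Part (a) covers the recipe too, with its correct centring, since (A2) holds for it when $F$ is continuous.

## 3. Convergence

Assume (A1) and (A2). Fix $T$ and discard histories with $\tau>T$. Constants $C$ do not depend on $N$. Put
$$m=P_0+1\otimes P,\qquad \nu^N=\frac nNP_0+\Upsilon^N\otimes P,\qquad Z^N=\sqrt N(\pi^N-\nu^N).$$
The measure $m$ is finite and $\pi\le Cm$. Also $\nu^N=\rho_Nm$, where $\rho_N=n/N$ for $\tau\le0$ and $\rho_N=\Upsilon^N(\tau)$ for $\tau>0$. By definition,
$$\sqrt N(\pi^N-\pi)=Z^N+\hat\Upsilon^N\otimes P+\sqrt N\,(n/N-i_0)P_0.$$
Evaluate this at $A_t$, $\ell_t$ and $\Phi_t$. With deterministic errors that are uniform in $t\le T$,
$$\begin{aligned}\hat S^N(t)&=-Z^N(A_t)-\int_0^t\hat\Upsilon^N(s)\,ds+O(N^{-1/2}),\\ \hat\Lambda^N(t)&=Z^N(\ell_t)+\int_0^t\bar\lambda(t-s)\hat\Upsilon^N(s)\,ds+O(N^{-1/2}),\\ \hat\mu^N_t&=Z^N(\Phi_t)+(J\hat\Upsilon^N)_t+O(N^{-1/2}).\end{aligned}\tag{7}$$
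Moreover,
$$\hat\Upsilon^N=\Lambda\hat S^N+S^N\hat\Lambda^N=\Lambda\hat S^N+S\hat\Lambda^N+N^{-1/2}\hat S^N\hat\Lambda^N.\tag{8}$$

**Lemma 1 (moments).** *Let $g\in L^2(m;K)$. Then:*

(i) $\mathbb E\|Z^N(g)\|^2\le\mathbb E\,\nu^N(\|g\|^2)$;

(ii) $\sup_{t\le T}\mathbb E\big[\hat S^N(t)^2+\hat\Lambda^N(t)^2+\hat\Upsilon^N(t)^2\big]\le C$;

(iii) *for bounded $g$, and with $C$ independent of $g$,*
$$\mathbb E\|Z^N(g)\|^4\le C\big[m(\|g\|^2)^2+N^{-1}m(\|g\|^4)\big].$$

*Proof.* (i) With $\bar Q$ the compensated Poisson measure,
$$Z^N(g)=\frac1{\sqrt N}\sum_{j\le n}g^\circ(x_j)+\frac1{\sqrt N}\int g(x)\,\mathbf 1_{v\le N\Upsilon^N(\tau-)}\,\bar Q(dx,dv).\tag{9}$$
Reveal $x_1,\dots,x_n$ one at a time. Then reveal the atoms of $Q$ in order of $\tau$, each with its whole history. In this filtration (9) is the final value of a local martingale with quadratic variation $\pi^N(\|g^\circ\|^2)$. The isometry and the bound $P_0(\|g^\circ\|^2)\le P_0(\|g\|^2)$ give (i).

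(ii) By (A1), $\nu^N(A_t^2+\ell_t^2)\le C\nu^N(1)$. By compensation, $\mathbb E\,\nu^N(1)=\mathbb E\,\pi^N(1)\le1$. So (i) shows that
$$\xi(t)=1+|Z^N(A_t)|+|Z^N(\ell_t)|$$
satisfies $\mathbb E\,\xi(t)^2\le C$. Since $0\le S^N\le1$, equations (7) and (8) give $|\hat\Upsilon^N(t)|\le C\xi(t)+C\int_0^t|\hat\Upsilon^N|$. The paths are bounded on $[0,T]$, so Gronwall's lemma gives
$$|\hat\Upsilon^N(t)|\le C\xi(t)+C\int_0^t\xi(s)\,ds.$$
This proves the bound for $\hat\Upsilon^N$, and (7) gives the other two.

(iii) By (ii), $\mathbb E\rho_N(x)^2\le C$ for all $x$. Hence for $p\ge0$, by Cauchy–Schwarz,
$$\mathbb E\,\nu^N(p)^2\le m(p)\,\mathbb E\,m(\rho_N^2p)\le Cm(p)^2,$$
and in particular $\mathbb E\,\nu^N(p)\le Cm(p)$. Take $p=\|g^\circ\|^2$ and write $\pi^N(p)=\nu^N(p)+N^{-1/2}Z^N(p)$. The Burkholder–Davis–Gundy inequality and (i) give
$$\mathbb E\|Z^N(g)\|^4\le C\,\mathbb E\,\pi^N(p)^2\le C\big[m(p)^2+N^{-1}m(p^2)\big].$$
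Finally, $m(p)\le m(\|g\|^2)$ and $m(p^2)\le16\,m(\|g\|^4)$. ∎

**Lemma 2 (central limit theorem).** *If $g\in L^2(m;K)$, then $Z^N(g)\Rightarrow Z(g)$ in $K$.*

*Proof.* Replace $\Upsilon^N(\tau-)$ by $\Upsilon(\tau)$ in (9). By the isometry and Lemma 1(ii), the mean square of the change is
$$\int\|g(x)\|^2\;\mathbb E|\Upsilon^N(\tau)-\Upsilon(\tau)|\;(1\otimes P)(dx)\le CN^{-1/2}m(\|g\|^2).$$
Cut the new Poisson integral into the $N$ strips $(j-1)\Upsilon(\tau)<v\le j\Upsilon(\tau)$. Their contributions are i.i.d., centred, square integrable and independent of $x_1,\dots,x_n$. Apply the central limit theorem to each of the two independent sums. The limit has covariance
$$i_0P_0(g^\circ\otimes g^\circ)+(\Upsilon\otimes P)(g\otimes g)=\pi(g^\circ\otimes g^\circ),$$
which is the covariance of $Z(g)$. ∎

**Lemma 3 (uniformity in time).** *Let $g_t\in L^2(m;K)$ for $0\le t\le T$. Let $\alpha>1/4$, and let $\sigma_1,\dots,\sigma_k$ be measurable real functions of the history with $m(\sigma_j=t)=0$ for all $t\in(0,T]$. Suppose that, for $s\le t$,*
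$$\|g_t-g_s\|\le G_{s,t}:=c\Big[(t-s)^\alpha+\sum_j\mathbf 1_{s<\sigma_j\le t}\Big].\tag{10}$$
*Then $t\mapsto Z(g_t)$ has a continuous version, and $Z^N(g_\cdot)\Rightarrow Z(g_\cdot)$ in $D([0,T];K)$.*

*Proof.* Decreasing $\alpha$ and increasing $c$, we may assume $\alpha\le3/8$. Use the continuous, strictly increasing clock
$$\theta(t)=t+\sum_jm(0<\sigma_j\le t).$$
With $d=\theta(t)-\theta(s)$, we have $m(G_{s,t}^2)\le Cd^{2\alpha}$ and $m(G_{s,t}^4)\le Cd$. Put $\varepsilon=\theta(T)/N^2$. If $d\ge\varepsilon$, then $d/N\le Cd^{3/2}\le Cd^{4\alpha}$. So Lemma 1(iii) gives
$$\mathbb E\|Z^N(g_t-g_s)\|^4+\mathbb E\,Z^N(G_{s,t})^4\le Cd^{4\alpha}\qquad(d\ge\varepsilon).\tag{11}$$

Take the grid $t_i=\theta^{-1}(i\varepsilon)$, $0\le i\le N^2$, and write $G_i=G_{t_i,t_{i+1}}$. For $t\in[t_i,t_{i+1}]$, the positivity of $\pi^N$ and $\nu^N$ gives
$$\|Z^N(g_t-g_{t_i})\|\le\sqrt N(\pi^N+\nu^N)(G_i)=Z^N(G_i)+2\sqrt N\,\nu^N(G_i).$$
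Both terms are small uniformly in $i$. Indeed, by (11) and by Cauchy–Schwarz,
$$\mathbb E\max_iZ^N(G_i)^4\le CN^2\varepsilon^{4\alpha}\le CN^{2-8\alpha}\to0,$$
$$\mathbb E\max_iN\nu^N(G_i)^2\le N\,\mathbb E\,m(\rho_N^2)\,\max_im(G_i^2)\le CN^{1-4\alpha}\to0.$$
Let $Y^N$ interpolate the values $Z^N(g_{t_i})$ linearly in $\theta$. We have shown that $\sup_t\|Z^N(g_t)-Y^N_t\|\to0$ in probability.

Lemma 2, applied in finite powers of $K$, now shows that the finite-dimensional laws of $Y^N$ converge to those of $Z(g_\cdot)$. Also $\mathbb E\|Y^N_t-Y^N_s\|^4\le Cd^{4\alpha}$ for all $s<t$. For grid points this is (11). Within one cell it follows from $(d/\varepsilon)^4\varepsilon^{4\alpha}\le d^{4\alpha}$. In general, split $[s,t]$ at its first and last grid points. Kolmogorov's criterion, in the clock $\theta$, completes the proof. ∎

**Proof of (a).** Take $K=\mathcal H\times L^2[0,T]$ and $g_t=(\Phi_t,\Psi)$, whose second coordinate is constant in $t$. By (A1), $g_t\in L^2(m;K)$. By (1),
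$$\|\Phi_t-\Phi_s\|\le(t-s)^{1/2}+\mathbf 1_{s<\tau\le t}+\mathbf 1_{s<\tau+\eta\le t}.$$
The times $\tau$ and $\tau+\eta$ have no atoms in $(0,T]$: use Fubini under $1\otimes P$, and (A2) under $P_0$. So Lemma 3 gives
$$(Z^N(\Phi_\cdot),Z^N(\Psi))\Rightarrow(Z(\Phi_\cdot),Z(\Psi)),$$
with $Z(\Phi_\cdot)$ continuous. By (7) and (8),
$$\hat\Upsilon^N=(\mathrm{Id}-V)^{-1}\big(Z^N(\Psi)+e_N\big),\qquad \hat\mu^N=Z^N(\Phi_\cdot)+J\hat\Upsilon^N+O(N^{-1/2}),$$
where $e_N=N^{-1/2}\hat S^N\hat\Lambda^N+O(N^{-1/2})$. Lemma 1(ii) gives $\mathbb E\|e_N\|_{L^1}\le CN^{-1/2}$. The continuous mapping theorem now gives joint convergence to (3) on $[0,T]$. Since $T$ is arbitrary and $\hat\mu$ is continuous, (a) follows. ∎

## 4. The explicit formula and the SPDE

Assume (A1) and (A3). An individual enters the system at time $\tau^+=\max(\tau,0)$, with age $\tau^-=\max(-\tau,0)$. For bounded measurable $\psi$ on $\mathbb R_+^2$, define its compensated recovery
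$$R\psi=\psi(\tau+\eta,\eta)-\int_{\tau^+}^{\tau+\eta}\psi(s,s-\tau)\,h(s-\tau)\,ds.$$
For bounded measurable $u$, set
$$\hat\mu_0(u)=Z\big(u(-\tau)\mathbf 1_{\tau\le0}\big),\qquad B(u)=Z\big(u(\tau)\mathbf 1_{\tau>0}\big),\qquad W_{\rm rec}(\psi)=-Z(R\psi).$$
The first definition agrees with (3) at $t=0$.

**Proof of (b).** *The laws of the noises.* Condition on $\tau$ under $\pi$, and write $\mathbb E_\tau$ for the conditional mean. Then $\eta$ has law $F$ conditioned on $\eta>\tau^-$. Since $hF^c=f$ almost everywhere, Fubini's theorem gives
$$\mathbb E_\tau\int_{\tau^-}^\eta r(a)h(a)\,da=\mathbb E_\tau\,r(\eta)\tag{12}$$
whenever $\mathbb E_\tau|r(\eta)|<\infty$.

Put $q(a)=\psi(\tau+a,a)$ and $\Gamma(a)=\int_{\tau^-}^aqh$, so that $R\psi=q(\eta)-\Gamma(\eta)$. All moments are finite, because $\int_{\tau^-}^\eta h$ is a standard exponential variable. Taking $r=q$ in (12) gives $\mathbb E_\tau R\psi=0$. Taking $r=2q\Gamma$ gives $\mathbb E_\tau\Gamma(\eta)^2=2\,\mathbb E_\tau[q(\eta)\Gamma(\eta)]$. Hence
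$$\mathbb E_\tau(R\psi)^2=\mathbb E_\tau\,q(\eta)^2=\mathbb E_\tau\int_{\tau^-}^\eta q^2h.$$
Integrating over $\tau$ gives $\pi((R\psi)^2)=\iint\psi^2h\,\mu_s(da)\,ds$. Since $(R\psi)^\circ=R\psi$, this is the third variance in (4). The other two are immediate.

The function $R\psi$ is orthogonal to all functions of $\tau$. The centred functions defining $\hat\mu_0$ and $B$ depend only on $\tau$ and have disjoint supports. So the three fields are independent. They are jointly Gaussian with $\hat\Upsilon$, since all four are linear in $W$.

*An identity for one history.* Fix $t$. Let $\psi$ be bounded on $[0,t]\times\mathbb R_+$ and equal to $0$ for $s>t$. Suppose $s\mapsto\psi(s,s-\tau)$ is absolutely continuous on $[\tau^+,t\wedge(\tau+\eta)]$, and write $(\partial_s+\partial_a)\psi$ for its derivative. The fundamental theorem of calculus on that interval says
$$\Phi_t(\psi(t,\cdot))=\psi(\tau^+,\tau^-)+\int_0^t\Phi_s\big((\partial_s+\partial_a-h)\psi(s,\cdot)\big)\,ds-R\psi.\tag{13}$$
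If $\tau>t$, every term is $0$.

Take $\psi=\psi_t\mathbf 1_{s\le t}$. Along the line $a=s-\tau$, the function $\psi_t$ is a constant divided by $F^c(s-\tau)$, and $F^c(\eta)>0$ for $\pi$-almost every history. So (13) applies and its integrand vanishes. Therefore
$$\Phi_t(\varphi)=\psi(\tau^+,\tau^-)-R\psi\qquad\pi\text{-a.e.}$$
Apply $Z$ and add $(J\hat\Upsilon)_t(\varphi)=\int_0^t\psi_t(s,0)\hat\Upsilon(s)\,ds$. The result is (5). ∎

**Proof of (c).** *Existence.* Take $\psi(s,a)=\varphi(a)\mathbf 1_{s\le t}$ in (13), and note that $\varphi'-h\varphi\in H^1$. The bounded linear map $Z$ commutes with the time integral, so
$$Z(\Phi_t)(\varphi)=\hat\mu_0(\varphi)+\varphi(0)B(\mathbf 1_{[0,t]})+\int_0^tZ(\Phi_s)(\varphi'-h\varphi)\,ds+W_{\rm rec}(\psi).$$
Since $(\varphi F^c)'=(\varphi'-h\varphi)F^c$, Fubini's theorem gives
$$(J\hat\Upsilon)_t(\varphi)=\varphi(0)\int_0^t\hat\Upsilon(s)\,ds+\int_0^t(J\hat\Upsilon)_s(\varphi'-h\varphi)\,ds.$$
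The sum of these two equations is (6).

*Uniqueness.* The difference $\Delta$ of two solutions with the same data satisfies
$$\Delta_t(\varphi)=\int_0^t\Delta_s(\varphi'-h\varphi)\,ds.$$
Being weakly continuous, $\Delta$ is locally bounded in norm. By continuity and separability, the equation holds for all $t$ and $\varphi$ outside a single null set.

For $\chi\in C_c^\infty(\mathbb R)$, put $w(s,r)=\Delta_s\big(\chi(\cdot+r)/F^c\big)$. The test function is admissible because $1/F^c=\exp\int_0^\cdot h\in H^2_{\rm loc}$. Since $(\chi/F^c)'-h\chi/F^c=\chi'/F^c$,
$$\partial_sw(s,r)=\Delta_s\big(\chi'(\cdot+r)/F^c\big)=\partial_rw(s,r),$$
and the middle expression is jointly continuous. So $w$ is constant on the lines $s+r=t$, and
$$\Delta_t(\chi/F^c)=w(t,0)=w(0,t)=0.$$
The functions $\chi/F^c$ are dense in $H^1$, as one sees by smoothing $\varphi F^c$ for compactly supported $\varphi$. Hence $\Delta_t=0$. ∎

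## 5. Two complements

Neither is needed for the theorem.

**Convergence of the infection rate in $D$.** Suppose, as in [1, Assumption 2.2], that $\lambda$ is bounded and uniformly $\alpha$-Hölder, with $\alpha>1/4$, between random ages $0=\zeta_0\le\dots\le\zeta_k$, and vanishes from $\zeta_k$ on. Suppose also that, under $P_0$, the times $\tau+\zeta_j$ have no atoms in $(0,\infty)$.

Then $A_t$ and $\ell_t$ satisfy (10) with $\sigma_j=\tau+\zeta_j$, and in particular $\Lambda$ is continuous. Append $A_t$ and $\ell_t$ to $g_t$ in the proof of (a). Equations (7) and (8) then give
$$(\hat S^N,\hat\Lambda^N,\hat\Upsilon^N)\Rightarrow(\hat S,\hat\Lambda,\hat\Upsilon)\quad\text{in }D^3,$$
jointly with $\hat\mu^N$ and with continuous limits. This is the conclusion of [1, Theorem 2.3].

**The conditional form.** In place of (A1), assume only that $\Upsilon$ is locally bounded and that $\hat\Upsilon^N\Rightarrow\hat\Upsilon$ in $D$. After the first time $|\hat\Upsilon^N|$ exceeds a level $b$, accept atoms at the rate $N\Upsilon$ instead of $N\Upsilon^N$.

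Lemmas 1(i), 1(iii), 2 and 3 use only the predictability of the rate and the bound $\sup_t\mathbb E\,\hat\Upsilon^N(t)^2\le C$. So they apply to the modified process. As $b\to\infty$, this process agrees with the original on $[0,T]$ with probability tending to $1$, uniformly in $N$. Hence $Z^N(\Phi_\cdot)\Rightarrow Z(\Phi_\cdot)$ still holds.

By (7), $\hat\mu^N$ is tight, and every limit point has the form $Z(\Phi_\cdot)+J\hat\Upsilon$. The derivations of (5), (6) and uniqueness apply to it unchanged. Assumption (A1) serves to identify the joint law of $Z$ and $\hat\Upsilon$, which the convergence of $\hat\Upsilon^N$ alone does not specify.

## References

1. G. Pang and É. Pardoux, *SPDE for stochastic SIR epidemic models with infection-age dependent infectivity*, Stoch. Partial Differ. Equ. Anal. Comput. (2025), doi:10.1007/s40072-025-00403-x. Numbering and comments refer to arXiv:2410.17200.
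2. G. Pang and É. Pardoux, *Functional central limit theorems for epidemic models with varying infectivity*, arXiv:2009.11861.
3. R. Forien, G. Pang and É. Pardoux, *Epidemic models with varying infectivity*, SIAM J. Appl. Math. 81 (2021).
4. A. B. Zotsa Ngoufack, *Functional central limit theorem and SPDE for epidemic model with memory of the last infection and waning immunity*, arXiv:2505.15617.
5. J. Reed and R. Talreja, *Distribution-valued heavy-traffic limits for the G/GI/∞ queue*, arXiv:0902.2236.
6. P. Jagers, *Branching Processes with Biological Applications*, Wiley, 1975.
7. U. Horst and W. Xu, *Functional limit theorems for marked Hawkes point measures*, arXiv:1908.06703.
8. P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.
9. M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
10. C. Marinelli and M. Röckner, *On the maximal inequalities of Burkholder, Davis and Gundy*, Expo. Math. 34 (2016); arXiv:1308.2418.
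11. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
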